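# The exact rate of Fourier decay of Mandelbrot cascades

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fourier dimension of a Mandelbrot cascade $\mu$ on $[0,1]^d$ is known to be $\min\{2,D\}$, where $D$ is its correlation dimension. This determines the decay of $\widehat\mu$ up to factors $|\xi|^{\pm\varepsilon}$. We find the sharp logarithmic correction in every dimension and every phase, under a moment condition implied by $\mathbb EW^{2+\varepsilon}<\infty$. When $D<2$, which always holds for $d\le2$, we prove almost sure limit laws with explicit constants in the Gaussian and critical phases, and an exact integral test in the frozen phase.

## 1. Introduction

Fix integers $b\ge2$ and $d\ge1$, and put $N=b^d$. Index the $b$-adic subcubes $Q_v$ of $[0,1]^d$ by the vertices of the $N$-ary tree. Write $|v|$ for the generation of $v$, and $w\preceq v$ if $Q_v\subset Q_w$. Logarithms are natural unless a base is shown.

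Let $W\ge0$ be non-constant, with $\mathbb EW=1$ and $\mathbb E[W\log W]<\log N$, and let $W_v$ be independent copies of $W$. Let $\mu_n$ have density $\prod_{\varnothing\ne w\preceq v}W_w$ on $Q_v$, for $|v|=n$. The cascade $\mu$ is the almost sure weak limit of $\mu_n$. The *survival* event $\{\mu\ne0\}$ has positive probability and a.s. coincides with $\{\mu_n\neq0\text{ for all }n\}$ [KP]. Put $\widehat\mu(\xi)=\int e^{-2\pi i\xi\cdot x}\,d\mu(x)$ and
$$\tau(q)=d(q-1)-\log_b\mathbb EW^q,\qquad D=\sup_{1\le q\le2}\frac{2\tau(q)}q .$$

### Previous results

Mandelbrot [M] asked for the rate of decay of $\widehat\mu$. Chen, Li and Suomala [CLS] proved, for sub-exponential $W$, that
$$\dim_F\mu=\min\{2,D\}\quad\text{a.s. on survival.}\tag{1}$$
Independently, Chen, Han, Qiu and Wang [CHQW] treated $d=1$ for weights with all moments. They also found limit laws for the single coefficients $\widehat\mu(b^n)$. Lin, Qiu and Tan [LQT] developed their method into a general theory.

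Cai, Cheng, Fang, Li, Qu and Xiao [C+] removed all extra moment assumptions for the dyadic interval. Fang [F] records, with sketched proofs, the extension to all $b$ and $d$. The Fourier dimension of cascades on curves is also known [RS, CFQ].

So the power of $|\xi|$ is settled. To our knowledge, the true order of decay was not known in any phase, nor was it known when the endpoint estimate $\widehat\mu(\xi)=O(|\xi|^{-\dim_F\mu/2})$ holds. The analogous problem of the optimal logarithmic correction for Gaussian multiplicative chaos is raised by Orsoni and Verreault [OV].

### New results

We assume throughout:

**(H)** The supremum defining $D$ is attained at some $p\in(1,2]$, and $\mathbb EW^{p+\varepsilon}<\infty$ for some $\varepsilon>0$.

This holds whenever $\mathbb EW^{2+\varepsilon}<\infty$. It therefore covers all weights in [CLS] and all log-normal weights, and it also allows some weights of infinite variance. It excludes some of the heavy-tailed weights of [C+, F]. No non-lattice condition is needed. Under (H) we have $0<D<d$.

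Let $W_{(p)}=W^p/\mathbb EW^p$. The derivative of $\tau(q)/q$ at $p$ has the sign of
$$\chi=\log N-\mathbb E[W_{(p)}\log W_{(p)}].$$
Hence there are three phases:

- **(G)** Gaussian: $p=2$ and $\chi>0$.
- **(C)** critical: $p=2$ and $\chi=0$.
- **(F)** frozen: $p<2$, and then $\chi=0$.

If $W$ takes only one non-zero value, we are in (G). Otherwise $\tau$ is strictly concave, so $p$ is unique. For $W=e^{s\mathcal N-s^2/2}$ with $\mathcal N$ standard normal, the three phases correspond to $s^2$ being less than, equal to, or greater than $\frac12\log N$.

**Theorem 1.** *Almost surely on survival,*
$$\limsup_{|\xi|\to\infty}\frac{\log\big(|\xi|^{\min\{2,D\}/2}\,|\widehat\mu(\xi)|\big)}{\log\log|\xi|}=\gamma,$$
*where $\gamma$ is given by the following table.*

| | (G) | (C) | (F) |
|---|---|---|---|
| $D<2$ | $1/2$ | $1/4$ | $-1/(2p)$ |
| $D=2$ | $1$ | $3/4$ | $\max\{0,\,1-3/(2p)\}$ |
| $D>2$ | $0$ | $0$ | $0$ |

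*If $D>2$, or if $D=2$ and $p<3/2$, then moreover $0<\limsup_{|\xi|\to\infty}|\xi||\widehat\mu(\xi)|<\infty$.*

Theorem 1 contains (1) under (H), and its proof does not use (1). For $D<2$ we prove much more. For $|v|=n$ define
$$a_v=b^{nD/2}\mu_n(Q_v),\qquad V(v)=-p\log a_v,$$
$$Z_n=\sum_{|v|=n}e^{-V(v)},\qquad Z_n'=\sum_{|v|=n}V(v)e^{-V(v)}.$$
Vertices with $a_v=0$ contribute zero to all sums. In (G) let $Z=\lim Z_n$, and in (C) let $Z'=\lim Z'_n$. These limits are finite, and positive on survival (Section 2). Put
$$\sigma^2=\mathbb E\big[W_{(p)}\log^2(W_{(p)}/N)\big],\qquad \phi(\xi)=\int_{[0,1]^d}e^{-2\pi i\xi\cdot x}\,dx,$$
$$\Gamma=\frac{\operatorname{Var}W}{\mathbb EW^2}\ \max_{1\le|\eta|\le b}\ \sum_{k\in\mathbb Z}|b^k\eta|^D\,|\phi(b^k\eta)|^2 \qquad (p=2,\ D<2).$$
The series converges uniformly because $|\phi(\xi)|\le\min\{1,C/|\xi|\}$.

**Theorem 2.** *Let $D<2$. The following hold almost surely on survival.*

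*(a) In phase (G),*
$$\lim_{R\to\infty}\frac1{\log R}\,\max_{|\xi|\le R}|\xi|^D|\widehat\mu(\xi)|^2=d\,\Gamma Z .$$

*(b) In phase (C),*
$$\lim_{R\to\infty}\frac1{\sqrt{\log R}}\,\max_{|\xi|\le R}|\xi|^D|\widehat\mu(\xi)|^2=d\,\Gamma\sqrt{\frac{2\log b}{\pi\sigma^2}}\;Z' .$$

*(c) In phase (F), for any fixed non-decreasing $f:(0,\infty)\to(0,\infty)$,*
$$\limsup_{|\xi|\to\infty}\ |\xi|^{D/2}|\widehat\mu(\xi)|\left(\frac{\sqrt{\log|\xi|}}{f(\log|\xi|)}\right)^{1/p}=\begin{cases}0&\text{if }\int_1^\infty\frac{dt}{tf(t)}<\infty,\\[2pt] \infty&\text{otherwise.}\end{cases}$$

In particular, for $D<2$ the endpoint estimate $\widehat\mu(\xi)=O(|\xi|^{-\dim_F\mu/2})$ holds if and only if the cascade is frozen. For fractal percolation, (a) applies with $Z=\mu([0,1]^d)$.

### Method

As in [SS, CLS], we split $\widehat\mu$ into martingale increments, which are essentially random trigonometric polynomials. The use of martingale type inequalities in this subject comes from [CHQW].

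The Salem–Zygmund bound [SZ] for the $n$-th polynomial is $\sqrt n$ times the $\ell^2$ norm of its coefficients. In (C) and (F) this does not give the right almost sure order. The $\ell^2$ norm has exceptional peaks, but these come from tight clusters of cubes, for which the factor $\sqrt n$ should not be paid. Lemma 5, a moment induction along the tree, captures this.

The exact constants come from a decorrelation estimate (Lemma 8) and a Gaussian comparison. Our barriers are adapted from [AS, BM].

## 2. Preliminaries

Constants $C,c$ are deterministic. Implied constants in almost sure $O(\cdot)$ statements may be random. Let $\mathcal F_n=\sigma(W_v:|v|\le n)$.

Fix $\bar p=p+\varepsilon\le3$ with $\mathbb EW^{\bar p}<\infty$, and with $\bar p<2$ in (F). Put $r=\min\{2,\bar p\}$.

We often use the following fact.

**(BC)** If $Y_n\ge0$, the $\sigma$-fields $\mathcal H_n$ increase, and $\sum_n\mathbb E[Y_n|\mathcal H_n]<\infty$ a.s., then $\sum_n Y_n<\infty$ a.s.

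Indeed, $\sum_nY_n\mathbf 1\{\sum_{k\le n}\mathbb E[Y_k|\mathcal H_k]\le x\}$ has expectation at most $x$.

### 2.1. The branching random walk

The process $V$ is a branching random walk with independent increments $\log N-\log (W_v^p/\mathbb EW^p)$. The process $Z_n$ is a non-negative martingale of mean one, so $\inf_vV(v)>-\infty$ a.s.

Write $\mathbb E_x$ when the root is placed at $x$, and $v_j$ for the ancestor of $v$ in generation $j$. The many-to-one formula reads
$$\mathbb E_x\sum_{|v|=n}e^{-V(v)}g\big(V(v_0),\dots,V(v_n)\big)=e^{-x}\,\mathbb E_x\,g(S_0,\dots,S_n).$$
Here $S$ is a random walk whose steps have mean $\chi$ and all moments. Put $\underline S_n=\min_{0\le j\le n}S_j$.

In (G), the Kahane–Peyrière theorem applied to $W_{(2)}$ gives $Z>0$ a.s. on survival. Also $\mathbb E\sum_{|v|=1}e^{-tV(v)}<1$ for some $t>1$, since $\chi>0$. By Markov's inequality and Borel–Cantelli, a.s.
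$$\min_{|v|=n}V(v)\ge cn\quad\text{for large }n,\qquad\text{in (G).}\tag{2}$$

In (C) and (F), the walk $S$ is centred with variance $\sigma^2\in(0,\infty)$. This is the "boundary case". The number of children is bounded and $Z_1$ has a moment of order greater than one, so the following known results apply.

**(B1)** [BK, A] $Z_n'$ converges a.s. to a finite limit, which is positive on survival.

**(B2)** [Hu, Theorems 1.1 and 1.2] Let $f\uparrow\infty$. If $\int^\infty dt/(tf(t))<\infty$, then $Z_n=o(f(n)/\sqrt n)$ a.s. If the integral diverges, then a.s. on survival $\max_{|v|=n}e^{-V(v)}\ge f(n)/\sqrt n$ infinitely often.

**(B3)** [Ma; Sh, Chapter 5] Conditionally on survival, $\min_{|v|=n}V(v)/\log n\to3/2$ in probability.

**(B4)** [AS; Hu, Section 2.2] For $x,y\ge0$,
$$\mathbb P_x(\underline S_n\ge0,\ y\le S_n\le y+1)\le C(1+x)(1+y)(n+1)^{-3/2}.$$

**(B5)** [N] Uniformly in $x\ge0$,
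$$\mathbb P_x(\underline S_n\ge0)=\mathbb P\big(|\mathcal N|\le x/(\sigma\sqrt n)\big)+O(n^{-1/2}).$$

Call $v$ *alive* if $V(w)\ge0$ for all $w\preceq v$. Let $H(x)=(1+x)e^{-x}\mathbf 1_{x\ge0}$. The many-to-one formula with (B4) and (B5) gives, in (C) and (F),
$$\mathbb E_x\sum_{|v|=n,\ v\text{ alive}}e^{-sV(v)}\le C_sH(x)\cdot\begin{cases}(n+1)^{-1/2},&s=1,\\ (n+1)^{-3/2},&s>1.\end{cases}\tag{3}$$
Put $\Theta_m=\sum_{|w|=m}H(V(w))$. In (C) and (F) we have $Z_m\to0$, so eventually all positions are positive and $\Theta_m=Z_m+Z_m'$. Thus $\sup_m\Theta_m<\infty$ a.s.

### 2.2. Random trigonometric polynomials

Let $\mathcal B_k$ be the complex span of the functions $\xi\mapsto e^{-2\pi i\xi\cdot x}$ with $x\in b^{-k}\mathbb Z^d\cap[0,1]^d$. Give it the supremum norm $\|\cdot\|$. Its elements are $b^k\mathbb Z^d$-periodic and satisfy Bernstein's inequality $|\nabla P|\le C\|P\|$.

Let $x_v$ be the lower corner of $Q_v$ and put $e_v(\xi)=e^{-2\pi i\xi\cdot x_v}$. Fix an integer $J\ge1$, on which constants may depend. For $|v|=n$ define
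$$T_v=N^{-J}\sum_{u\succeq v,\ |u|=n+J}\Big(\prod_{v\prec w\preceq u}W_w-1\Big)e_u,\qquad P_n=\sum_{|v|=n}a_vT_v\in\mathcal B_{n+J}.$$
Then $T_v(\xi)=e_v(\xi)T^{(v)}(b^{-n}\xi)$, where the $T^{(v)}$ are independent copies of $T=T_\varnothing$, independent of $\mathcal F_n$. We have $\mathbb ET=0$ and $\mathbb E\|T\|^{\bar p}<\infty$. Integrating over the cubes of generation $n+J$ gives
$$\widehat\mu_{n+J}(\xi)-\widehat\mu_n(\xi)=b^{-nD/2}\,\phi(b^{-n-J}\xi)\,P_n(\xi).\tag{4}$$

Write $\Pi_k$ for $\|P_k\|$ when $J=1$. Then
$$|\widehat\mu_{k+1}(\xi)-\widehat\mu_k(\xi)|\le Cb^{-kD/2}\min\{1,b^k/|\xi|\}\,\Pi_k.\tag{5}$$
If $D<2$, put $\kappa=\min\{D/2,1-D/2\}>0$. For $b^\ell\le|\xi|\le b^{\ell+1}$ we get
$$|\xi|^{D/2}|\widehat\mu_{k+1}(\xi)-\widehat\mu_k(\xi)|\le Cb^{-\kappa|k-\ell|}\Pi_k,\qquad |\xi|^{D/2}|\widehat\mu_0(\xi)|\le Cb^{-\kappa\ell}.\tag{6}$$

### 2.3. Three general inequalities

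**Lemma 3.** *For a finite martingale difference sequence $(X_i)$ in $\mathcal B_k$, with $k\ge1$, and for $1\le t\le2$,*
$$\mathbb E\Big\|\sum X_i\Big\|^t\le Ck^{t-1}\sum\mathbb E\|X_i\|^t.$$

*Proof.* By Bernstein's inequality there is a set $\Lambda$ of at most $CN^k$ points with $\|P\|\le2\max_\Lambda|P|$ on $\mathcal B_k$. So $\|\cdot\|$ is uniformly equivalent to the $\ell^s(\Lambda)$ norm, where $s=2+\log|\Lambda|$. The space $\ell^s$ has martingale type 2 with constant $O(\sqrt s)$ [P].

Let $\mathbb E_{(i)}$ denote the conditional expectations of the filtration. The map $(f_i)\mapsto\sum_i(\mathbb E_{(i)}-\mathbb E_{(i-1)})f_i$ from $\ell^t(L^t(\mathcal B_k))$ to $L^t(\mathcal B_k)$ therefore has norm at most $C\sqrt k$ for $t=2$. It has norm at most $2$ for $t=1$. Riesz–Thorin interpolation gives the bound $Ck^{1-1/t}$. ∎

The second inequality is that of Hoffmann-Jørgensen [LT, Theorem 6.20]. For independent centred vectors in a Banach space and $q>1$,
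$$\mathbb E\Big\|\sum X_i\Big\|^q\le C_q\Big(\mathbb E\Big\|\sum X_i\Big\|\Big)^q+C_q\sum\mathbb E\|X_i\|^q.\tag{7}$$

The third is Lindeberg's method with a smoothed maximum, as in [Ch].

**Lemma 4.** *Let $(X_i)$ and $(\widetilde X_i)$ be two finite families of independent centred vectors in $\mathbb R^I$, where $X_i$ and $\widetilde X_i$ have the same covariance. Let $M$ and $\widetilde M$ be the largest coordinates of their sums. For $2<s\le3$, $\delta>0$ and $t\in\mathbb R$,*
$$\mathbb P(M>t+\delta)\le\mathbb P(\widetilde M>t)+C\Big(\frac{\log(3|I|)}{\delta}\Big)^{s}\sum_i\mathbb E\big(\|X_i\|_\infty^s+\|\widetilde X_i\|_\infty^s\big).$$

*Proof.* Let $\lambda=2\log(3|I|)/\delta$ and $L(x)=\lambda^{-1}\log\sum_je^{\lambda x_j}$. Then $\max_j x_j\le L(x)\le\max_j x_j+\delta/2$. Compose $L$ with a smooth step rising from $0$ to $1$ on $[t+\delta/2,t+\delta]$. This gives a function $\Psi$ with
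$$\mathbf 1\{\max x_j>t+\delta\}\le\Psi(x)\le\mathbf 1\{\max x_j>t\}.$$
For $k\le3$, the $k$-th derivative of $\Psi$ has norm at most $C\lambda^k$ as a multilinear form on $\ell^\infty$. Its second-order Taylor remainder for an increment $x$ is thus at most
$$C\min\{(\lambda\|x\|_\infty)^2,(\lambda\|x\|_\infty)^3\}\le C(\lambda\|x\|_\infty)^s.$$
Replace $X_i$ by $\widetilde X_i$ one at a time. The Taylor terms of order at most two have equal expectations. ∎

## 3. High moments above a barrier

In this section we are in phase (C) or (F). For $|v|=n$ put $X_v=e^{-V(v)/p}T_v$ and
$$X_v^\circ=X_v\mathbf 1_{\|X_v\|\le1}-\mathbb E\big[X_v\mathbf 1_{\|X_v\|\le1}\,\big|\,\mathcal F_n\big],\qquad R_n=\Big\|\sum_{|v|=n,\ v\text{ alive}}X_v^\circ\Big\|.$$
Set $\beta=-1/4$ in (C), and $\beta=5/(2r)-1>0$ in (F). Put $\gamma_q=\min\{q\beta,3/2\}$.

**Lemma 5.** *For $q\in\{r,r+1,r+2,\dots\}$, $x\geq 0$ and $n\ge0$,*
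$$\Phi_q(n,x):=\mathbb E_xR_n^q\le C_qH(x)(n+1)^{-\gamma_q}.$$

*Proof.* Lemma 3, applied conditionally on $\mathcal F_n$, gives
$$\Phi_r(n,x)\le C(n+1)^{r-1}\,\mathbb E_x\sum_{|v|=n,\ v\text{ alive}}e^{-rV(v)/p}.$$
By (3), this is the case $q=r$.

Now let $q\ge r+1$ and assume the claim for $q-1$. Set $\Phi_q(n,x)=0$ for $x<0$ and for $x=\infty$. For $y_1,\dots,y_N\ge0$ we have
$$\Big(\sum_i y_i\Big)^q\le\sum_i y_i^q+C\sum_{i\ne j}y_i^{q-1}y_j.\tag{8}$$
Indeed, if $y_1$ is the largest, the left side exceeds $y_1^q$ by at most $q(Ny_1)^{q-1}\sum_{j>1}y_j$. It is essential that the first sum in (8) has coefficient one.

Let $n\geq1$ and split the sum defining $R_n$ according to the children $i$ of the root. The supremum norm is invariant under modulation and dilation. Hence $R_n\le\sum_iR^{(i)}$, where, given $\mathcal F_1$, the $R^{(i)}$ are independent and distributed as $R_{n-1}$ under $\mathbb P_{V(i)}$.

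The positions $V(i)$ are independent, and $\mathbb E_xH(V(i))\le CH(x)$ by the many-to-one formula. For $i\ne j$, the cases $q-1$ and $r$ and Jensen's inequality give
$$\mathbb E_x\big[(R^{(i)})^{q-1}R^{(j)}\big]\le Cn^{-\gamma_{q-1}-\beta}\,\mathbb E_x\big[H(V(i))\big]\,\mathbb E_x\big[H(V(j))^{1/r}\big]\le Cn^{-\gamma_q}H(x)^{1+1/r}.$$

Let $s=\min\{5/4,\bar p/p\}>1$. By (8),
$$\Phi_q(n,x)\le\mathbb E_x\sum_{|i|=1}\Phi_q(n-1,V(i))+Ce^{-sx}(n+1)^{-\gamma_q}.$$
Since $\|X_\varnothing^\circ\|\le2$ and $q\ge\bar p$, we also have $\Phi_q(0,x)\le C\,\mathbb E_x\|X_\varnothing\|^{\bar p}\le Ce^{-sx}$. Iterating and using (3),
$$\begin{aligned}\Phi_q(n,x)&\le C\sum_{k=0}^n(n-k+1)^{-\gamma_q}\,\mathbb E_x\sum_{|w|=k,\ w\text{ alive}}e^{-sV(w)}\\ &\le CH(x)\sum_{k=0}^n(n-k+1)^{-\gamma_q}(k+1)^{-3/2}.\end{aligned}$$
As $\gamma_q\le3/2$, the last sum is at most
$$(n+1)^{3/2-\gamma_q}\sum_{k=0}^n(n-k+1)^{-3/2}(k+1)^{-3/2}\le C(n+1)^{-\gamma_q}.\qquad∎$$

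For $|v|=n\geq m$, write $\underline V_m(v)=\min_{m\le j\le n}V(v_j)$.

**Corollary 6.** *Let $1\le m\le n/2$ and $0\le y<y'\le\infty$. Put $\mathcal A=\{|v|=n:\ y\le\underline V_m(v)<y'\}$. Then*
$$e^{y/p}\sum_{v\in\mathcal A}a_vT_v=Y+Y',$$
*where $\mathbb E[\|Y'\|\,|\,\mathcal F_m]\le Ce^y\Theta_mn^{-3/2}$ and, for $q$ as in Lemma 5,*
$$\mathbb E[\|Y\|^q|\mathcal F_m]\le C_q\Big(n^{r-1}\,\mathbb E\Big[\sum_{v\in\mathcal A}e^{-r(V(v)-y)/p}\,\Big|\,\mathcal F_m\Big]\Big)^{q/r}+C_q\,e^y\Theta_m\,n^{-\gamma_q}.$$

*Proof.* Define $X_v$ and $X_v^\circ$ using the shifted walk $V-y$. Put $Y=\sum_{\mathcal A}X_v^\circ$ and $Y'=\sum_{\mathcal A}(X_v-X_v^\circ)$. Note that $\sum_{|w|=m}H(V(w)-y)\le e^y\Theta_m$.

Since $X_v$ is centred given $\mathcal F_n$,
$$\mathbb E[\|X_v-X_v^\circ\|\,|\,\mathcal F_n]\le2\,\mathbb E[\|X_v\|^{\bar p}\,|\,\mathcal F_n].$$
The bound for $Y'$ follows from (3) with $s=\bar p/p$, applied to each subtree rooted in generation $m$.

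Write $Y=\sum_{|w|=m}Y_w$ according to the ancestor $w$. Given $\mathcal F_m$, these summands are independent and centred, so (7) applies. Its first term is bounded by Hölder's inequality and Lemma 3, the latter applied given $\mathcal F_n$.

For the second term, add to $Y_w$ the terms $X_v^\circ$ with $v\succeq w$ and $\underline V_m(v)\ge y'$. Given $\mathcal F_n$, these are centred and independent of $Y_w$, so adding them cannot decrease the $q$-th moment. Thus $\mathbb E[\|Y_w\|^q|\mathcal F_m]\le\Phi_q(n-m,V(w)-y)$, and Lemma 5 finishes the proof. ∎

## 4. The frozen phase

**Proposition 7.** *Assume (F). Let $f>0$ be non-decreasing, with $f(t)\le\log^2(2+t)$ and $\sum_n 1/(nf(n))<\infty$. Then a.s.*
$$\Pi_n=o\big((f(n)/\sqrt n)^{1/p}\big).$$

*Proof.* For large $n$, apply Corollary 6 with $J=1$, $m=\lfloor n/2\rfloor$, $e^y=\sqrt n/f(n)$ and $y'=\infty$.

By (B2), a.s. for large $n$ we have $Z_k\le e^{-y}$ for all $m\le k\le n$. Then $\mathcal A$ contains every $v$ of generation $n$ with $a_v>0$, so $e^{y/p}P_n=Y+Y'$.

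By (3), the conditional expectation inside the parentheses in Corollary 6 is at most $Ce^y\Theta_mn^{-3/2}$, and $e^yn^{-3/2}=1/(nf(n))$. Choose $q$ so large that $\gamma_q=3/2$ and $(2-r)q/r>1$. Then a.s.
$$\mathbb E\big[\|Y\|^q+\|Y'\|\,\big|\,\mathcal F_m\big]=O\Big(n^{-(2-r)q/r}+\frac1{nf(n)}\Big).$$
This is summable. By (BC), $\|Y\|+\|Y'\|\to0$ a.s. ∎

**Proof of Theorem 2(c).** *Convergent case.* Apply Proposition 7 to $f_1(t)=\min\{f(t/3),\log^2(2+t)\}$. Let $b^\ell\le|\xi|\le b^{\ell+1}$ and sum (6) over $k$.

For $\ell/2\le k\le2\ell$ we have $f_1(k)\le f(\log|\xi|)$, because $2/3<\log b$. These $k$ contribute $o\big((f(\log|\xi|)/\sqrt\ell)^{1/p}\big)$. All other terms together contribute $O(b^{-\kappa\ell/2})$.

*Divergent case.* We may assume $f\uparrow\infty$, by enlarging $f$ if it is bounded.

Fix $\eta\ne0$ with $\phi(\eta/b)\ne0$. Then $\widehat\mu(\eta)$ is not a.s. constant, since its conditional expectation $\widehat\mu_1(\eta)$ is not. So there is $c>0$ with $\mathbb P(|\widehat\mu(\eta)-z|\ge c)\ge c$ for all $z\in\mathbb C$. Now
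$$b^{nD/2}\widehat\mu(b^n\eta)=\sum_{|v|=n}a_v\,e_v(b^n\eta)\,\widehat{\mu^{(v)}}(\eta),$$
where the $\mu^{(v)}$ are independent copies of $\mu$, independent of $\mathcal F_n$. Conditioning on all of them except one with the largest $a_v$, we obtain
$$\mathbb P\Big(b^{nD/2}|\widehat\mu(b^n\eta)|\ge c\max_{|v|=n}a_v\ \Big|\ \mathcal F_n\Big)\ge c.$$

Fix $x>0$, and let $E_n$ be the event
$$b^{nD/2}|\widehat\mu(b^n\eta)|\ge c\,\big(xf(\log|b^n\eta|)/\sqrt n\big)^{1/p}.$$
By (B2), a.s. on survival $\mathbb P(E_n|\mathcal F_n)\ge c$ infinitely often. For each $k$, Lévy's zero–one law says that $\mathbb P(\bigcup_{j\ge k}E_j|\mathcal F_n)$ converges to the indicator of that union. Hence $E_n$ occurs infinitely often, a.s. on survival. Let $x\to\infty$ along the integers. ∎

## 5. The Gaussian and critical phases

Here $p=r=2$. Define
$$(\rho_n,\zeta)=(1,\,Z)\ \text{ in (G)},\qquad(\rho_n,\zeta)=\Big(n^{-1/2},\ \sqrt{2/(\pi\sigma^2)}\,Z'\Big)\ \text{ in (C)}.$$
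For large $n$ put $m=\lceil n^{1/8}\rceil$ and $h=\log^2n$. Define the good vertices and their energy polynomial by
$$\mathcal G_n=\{|v|=n:\ \underline V_m(v)\ge h\},\qquad U_n=\sum_{v\in\mathcal G_n}e^{-V(v)}e_v.$$
Define the resonant frequencies by
$$\mathcal R_n=\{\xi:\ \operatorname{dist}_\infty(\xi,b^n\mathbb Z^d)\le nb^m\}.$$

**Lemma 8.** *Almost surely:*

1. $U_n(0)/\rho_n\to\zeta$;
2. $\sup_{\xi\notin\mathcal R_n}|U_n(\xi)|=o(\rho_n)$;
3. $\big\|\sum_{|v|=n,\ v\notin\mathcal G_n}a_vT_v\big\|=o(\sqrt{n\rho_n})$.

*Proof.* We first show that $U_n$ is close to its conditional mean. Write $U_n=\sum_{|w|=m}U_{n,w}$ according to the ancestor $w$, so that $\|U_{n,w}\|=U_{n,w}(0)$.

Expand $U_{n,w}(0)^2$ as a sum over pairs, and group the pairs by their last common ancestor $u$. Necessarily $V(u)\ge h$. Given $\mathcal F_{|u|}$, the expected contribution of $u$ is at most $e^{-2V(u)}\le e^{-h}e^{-V(u)}$. Hence
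$$\sum_w\mathbb E\|U_{n,w}\|^2\le(n+1)e^{-h}.$$
Lemma 3 gives $\mathbb E\|U_n-\mathbb E[U_n|\mathcal F_m]\|^2\le Cn^2e^{-h}$. By Borel–Cantelli,
$$\|U_n-\mathbb E[U_n|\mathcal F_m]\|=O(1/n)\quad\text{a.s.}\tag{9}$$

*Parts 1 and 3 in (G).* By (2), eventually $\mathcal G_n$ contains every vertex of generation $n$. Both parts follow.

*Part 1 in (C).* We have $\mathbb E[U_n(0)|\mathcal F_m]=\sum_{|w|=m}e^{-V(w)}\,\mathbb P_{V(w)}(\underline S_{n-m}\ge h)$. By (B5), uniformly in $x\ge0$,
$$\sqrt{n-m}\ \mathbb P_x(\underline S_{n-m}\ge h)=\sqrt{2/(\pi\sigma^2)}\,x+O\big(h+x^2/\sqrt n\big).$$
By (B2), $Z_m=o(m^{-1/3})$. So $hZ_m\to0$, and eventually all $V(w)$ with $|w|=m$ are positive. The sum $\sum_{|w|=m}V(w)^2e^{-V(w)}$ has mean $\sigma^2m$, so by Borel–Cantelli it is a.s. $O(m^3)=o(\sqrt n)$. Part 1 now follows from (B1) and (9).

*Part 2.* Given $\mathcal F_m$, the variables $e^{-V(v)}\mathbf 1_{v\in\mathcal G_n}$ with $v\succeq w$ all have the same mean. Summing the characters $e_v$ over these $v$ gives, with $k=b^{n-m}$,
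$$\big|\mathbb E[U_n(\xi)|\mathcal F_m]\big|\le\mathbb E[U_n(0)|\mathcal F_m]\ \prod_{l=1}^d\Big|\frac1k\sum_{j=0}^{k-1}e^{-2\pi ijb^{-n}\xi_l}\Big|.$$
Outside $\mathcal R_n$ the product is at most $1/(2n)$. Now use (9) and part 1.

*Part 3 in (C).* Apply Corollary 6 with $y=\frac1{24}\log n$ and $y'=h$. Since $Z_k=o(k^{-1/3})$, eventually every $w$ with $|w|\ge m$ has $V(w)\ge y$. Then $\mathcal A$ is the complement of $\mathcal G_n$ in generation $n$.

By (B5), $\mathbb P_x(y\le\underline S_{n-m}<h)\le Ch/\sqrt n$ for all $x$. So
$$\mathbb E\Big[\sum_{v\in\mathcal A}e^{-V(v)}\,\Big|\,\mathcal F_m\Big]\le ChZ_m/\sqrt n.$$
Put $\lambda=e^{y/2}n^{1/4}$. Since $\gamma_q=-q/4$, Corollary 6 yields
$$\mathbb E\big[\|Y/\lambda\|^q+\|Y'\|\,\big|\,\mathcal F_m\big]\le C_q\Big((hZ_m)^{q/2}+\Theta_me^{y(1-q/2)}+\Theta_me^yn^{-3/2}\Big).$$
For large $q$ this is a.s. summable in $n$. By (BC), $\|Y+Y'\|=o(\lambda)$, which is part 3. ∎

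**Proposition 9.** *Let $K=\{r_1\le|\eta|\le r_2\}$ with $0<r_1<r_2$. Let $\omega\ge0$ be Lipschitz on $K$, and put $g=\max_{\eta\in K}\omega(\eta)^2\,\mathbb E|T(\eta)|^2$. Then a.s.*
$$\frac1{\sqrt{n\rho_n}}\max_{\eta\in K}\omega(\eta)|P_n(b^n\eta)|\longrightarrow\sqrt{g\,\zeta\log N}.$$
*In particular, $\|P_n\|=O(\sqrt{n\rho_n})$ a.s.*

*Proof.* The claim is trivial on extinction or if $g=0$. By Lemma 8(3), we may replace $P_n$ by $P_n^*=\sum_{v\in\mathcal G_n}a_vT_v$.

**Step 1: discretisation.** Let $\Lambda=n^{-1}\mathbb Z^d\cap b^nK$, so that $|\Lambda|=N^{n+o(n)}$. For $\xi\in\Lambda$ and $z$ an $n$-th root of unity, put
$$X(\xi,z)=\omega(b^{-n}\xi)\operatorname{Re}\big(zP_n^*(\xi)\big),\qquad M_n=\max_{\xi,z}X(\xi,z).$$
By Bernstein's inequality, $M_n$ differs from $\max_K\omega(\eta)|P_n^*(b^n\eta)|$ by at most $C\|P_n^*\|/n$.

It suffices to prove the limit for $M_n$, for every $K$ and $\omega$. Indeed, taking $\omega=1$ and $K$ containing a cube of side $b^J$ then gives $\|P_n^*\|=O(\sqrt{n\rho_n})$ by periodicity. This makes the discretisation error negligible in all cases.

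**Step 2: the Gaussian model.** Replace the real coefficient vector of each $T_v$ by an independent centred Gaussian vector with the same covariance. Denote the resulting objects by $\widetilde P$, $\widetilde X$ and $\widetilde M_n$. In this step, fix a surviving realisation of the cascade satisfying Lemma 8, and take probabilities over the Gaussians only. With $\eta=b^{-n}\xi$ and $\eta'=b^{-n}\xi'$,
$$\begin{aligned}\mathbb E\big[\widetilde P(\xi)\overline{\widetilde P(\xi')}\big]&=U_n(\xi-\xi')\,\mathbb E\big[T(\eta)\overline{T(\eta')}\big],\\ \mathbb E\big[\widetilde P(\xi)\widetilde P(\xi')\big]&=U_n(\xi+\xi')\,\mathbb E\big[T(\eta)T(\eta')\big].\end{aligned}\tag{10}$$
All variances are therefore $O(\rho_n)$. If $2\xi\notin\mathcal R_n$, then, uniformly,
$$\operatorname{Var}\widetilde X(\xi,z)=\Big(\tfrac12\zeta\,\omega(\eta)^2\,\mathbb E|T(\eta)|^2+o(1)\Big)\rho_n.$$

The number of $\xi\in\Lambda$ with $2\xi\in\mathcal R_n$ is $O((n^2b^m)^d)=e^{o(n)}$. For each fixed $\xi'$, the same bound holds for the number of $\xi\in\Lambda$ with $\xi+\xi'\in\mathcal R_n$ or $\xi-\xi'\in\mathcal R_n$.

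Let $t_n=\sqrt{g\,U_n(0)\,n\log N}$ and fix $\delta>0$. We claim that
$$\mathbb P\big(|\widetilde M_n-t_n|\ge\delta\sqrt{n\rho_n}\big)\ \text{ decays exponentially in }n.\tag{11}$$

The upper tail follows from a union bound. There are at most $N^{n+o(n)}$ indices with variance at most $(\frac12g\zeta+o(1))\rho_n$, and $e^{o(n)}$ other indices, with variance $O(\rho_n)$.

For the lower tail, let $0<g'<g$. Choose a ball $K'\subset K$ on which $\omega^2\,\mathbb E|T|^2\ge g'$. By greedy selection there is a set $\Lambda'\subset\Lambda\cap b^nK'$ of size $N^{n-o(n)}$ such that $2\xi\notin\mathcal R_n$ and $\xi\pm\xi'\notin\mathcal R_n$ for all distinct $\xi,\xi'\in\Lambda'$. By (10) and Lemma 8, such pairs satisfy
$$\mathbb E\big(\widetilde X(\xi,1)-\widetilde X(\xi',1)\big)^2\ge(g'\zeta-o(1))\rho_n.$$
The Sudakov–Fernique comparison with independent Gaussians gives
$$\mathbb E\widetilde M_n\ge(1-o(1))\sqrt{g'\zeta\rho_n\,n\log N}.$$
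Take $g'$ close to $g$. Gaussian concentration, with maximal variance $O(\rho_n)$, then proves (11). Both Gaussian inequalities are in [LT, Chapter 3].

**Step 3: transfer.** Apply Lemma 4 conditionally on $\mathcal F_n$, in both directions, with $s=\bar p=2+\varepsilon$ and tolerance $1/n$. Note that $t_n$ is $\mathcal F_n$-measurable. The error term is at most
$$Cn^6\sum_{v\in\mathcal G_n}a_v^{2+\varepsilon}\le Cn^6e^{-\varepsilon h/2}\,U_n(0),$$
which is a.s. summable. Together with (11), this gives
$$\sum_n\mathbb P\big(|M_n-t_n|>2\delta\sqrt{n\rho_n}\ \big|\ \mathcal F_n\big)<\infty\quad\text{a.s.}$$
Now use (BC) and Lemma 8(1), and let $\delta\to0$. ∎

**Proof of Theorem 2(a) and (b).** Fix an integer $L\ge1$. For $b^\ell\le|\xi|\le b^{\ell+1}$, put $n=\ell-L$, $J=2L$ and $\eta=b^{-n}\xi$. By (4),
$$|\xi|^{D/2}|\widehat\mu_{\ell+L}(\xi)-\widehat\mu_{\ell-L}(\xi)|=\omega(\eta)|P_n(b^n\eta)|,\qquad \omega(\eta)=|\eta|^{D/2}|\phi(b^{-J}\eta)|.$$
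Apply Proposition 9 with $K=\{b^L\le|\eta|\le b^{L+1}\}$. Martingale increments are orthogonal and $\mathbb EW^2/N=b^{-D}$, so
$$\omega(\eta)^2\,\mathbb E|T(\eta)|^2=|\eta|^D\,\mathbb E|\widehat\mu_J(\eta)-\widehat\mu_0(\eta)|^2=\frac{\operatorname{Var}W}{\mathbb EW^2}\sum_{k=1}^{2L}|b^{-k}\eta|^D|\phi(b^{-k}\eta)|^2.$$
The maximum of this expression over $K$ tends to $\Gamma$ as $L\to\infty$.

Proposition 9 with $J=1$ gives $\Pi_k=O(\sqrt{k\rho_k})$. By (6), the terms omitted from $|\xi|^{D/2}\widehat\mu(\xi)$ contribute at most
$$O\Big(\sqrt{\ell\rho_\ell}\ \sum_{j\ge L}(1+j)b^{-\kappa j}\Big)+O(b^{-\kappa\ell}),$$
with implied constants independent of $L$. Letting $\ell\to\infty$ and then $L\to\infty$, we get
$$\frac1{\ell\rho_\ell}\ \max_{b^\ell\le|\xi|\le b^{\ell+1}}|\xi|^D|\widehat\mu(\xi)|^2\longrightarrow\Gamma\zeta\log N\quad\text{a.s.}$$
Here $\ell\rho_\ell$ equals $\ell$ in (G) and $\sqrt\ell$ in (C). Taking the maximum over the annuli up to $\ell=\log_bR+O(1)$ gives (a) and (b). ∎

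## 6. Proof of Theorem 1

The row $D<2$ follows from Theorem 2. In (F), use $f=1$ and $f(t)=\log^2(2+t)$.

Now let $D\ge2$. Propositions 7 and 9 do not require $D<2$. They give $\Pi_k=O(\sqrt k)$ in all phases, and $\Pi_k\to0$ in (F). By (5), a.s.
$$\sup_{|\xi|\le2b^n}|\xi|\,|\widehat\mu(\xi)-\widehat\mu_n(\xi)|=\begin{cases}o(1)&\text{if }D>2\text{ or in (F)},\\ O(\sqrt n)&\text{in all cases.}\end{cases}\tag{12}$$

Put $A(\lambda)=2\pi i\lambda\,\widehat\mu(\lambda,0,\dots,0)$, and define $A_n$ in the same way from $\mu_n$. Then
$$A_n(\lambda)=b^n\big(1-e^{-2\pi ib^{-n}\lambda}\big)\sum_{|v|=n}\mu_n(Q_v)\,e_v(\lambda,0,\dots,0),$$
so $A_n$ has period $b^n$.

If $D>2$, or in (F), periodicity and (12) give $A(\lambda+b^n)\to A(\lambda)$ for every $\lambda$. On survival $A\not\equiv0$, so in these cases
$$\limsup_{|\xi|\to\infty}|\xi||\widehat\mu(\xi)|>0.\tag{13}$$
If $D>2$, summing (5) gives $\sup_\xi|\xi||\widehat\mu(\xi)|<\infty$. This completes the row $D>2$. From now on $D=2$.

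### Upper bounds for $D=2$

Suppose a signed measure $\nu$ has constant density on each cube of generation $2n$. Then $\sup_\xi|\xi_l\widehat\nu(\xi)|$ is comparable to the norm of
$$b^{2n}\big(1-e^{-2\pi ib^{-2n}\xi_l}\big)\sum_{|u|=2n}\nu(Q_u)e_u(\xi)\ \in\ \mathcal B_{2n},$$
with constants depending only on $d$. Indeed, the other $d-1$ factors of $\phi(b^{-2n}\xi)$ have modulus at most $1$ everywhere, and at least $2/\pi$ on the centred period cube. So Lemma 3 applies to the norm $\|\nu\|_*=\sup_\xi|\xi||\widehat\nu(\xi)|$ on such measures.

Take $J=1$. For $|v|=k$, let $\nu_v$ be the restriction of $\mu_{k+1}-\mu_k$ to $Q_v$. Then $\|\nu_v\|_*\le Ca_v\|T_v\|$.

Fix $x>0$ and list the vertices with $n\le|v|<2n$ in order of generation. The measures $\nu_v\mathbf 1\{\underline V_0(v)\ge-x\}$ form a martingale difference sequence. Use Lemma 3, together with $\mathbb EZ_k=1$ in (G) and (3) in the other phases. This gives
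$$\mathbb E\big[\|\mu_{2n}-\mu_n\|_*^r\,;\ \inf V\ge-x\big]\le C_x\,n^{r-\alpha},$$
where $\alpha=0,\frac12,\frac32$ in (G), (C), (F) respectively.

By Borel–Cantelli, and letting $x\to\infty$, for each $\delta>0$ we have a.s.
$$\|\mu_{2n}-\mu_n\|_*=O(n^{1-\alpha/r+\delta})\qquad\text{along }n=2^j.$$
Given $\xi$, sum these bounds up to the first $n=2^j\ge\log_b|\xi|$, and bound the rest by (12). Let $\delta\to0$, and in (F) let $r\downarrow p$. This proves the upper bounds in the table.

If $p<3/2$, we may take $r<3/2$ and $\delta$ small. The series then converges, so $\sup_\xi|\xi||\widehat\mu(\xi)|<\infty$.

### Lower bounds for $D=2$

By (13) we may assume $\gamma>0$. We construct a frequency with a large Fourier coefficient, two digits at a time.

Let $B=b^2$ and $\lambda_0=0$. For even $k$, given an $\mathcal F_k$-measurable integer $\lambda_k\in[0,b^k)$, put
$$\theta_k(j)=\operatorname{Re}\,(A_{k+2}-A_k)(\lambda_k+jb^k)\quad(0\le j<B),\qquad I_k=\max_j\theta_k(j).$$
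Let $\lambda_{k+2}=\lambda_k+jb^k$, where $j$ is the least maximiser. Since $A_k$ has period $b^k$, for even $n$ we have
$$\operatorname{Re}A_n(\lambda_n)=\sum_{k<n,\ k\text{ even}}I_k.\tag{14}$$

For $0\le l\le B$, let $\Delta_l$ be the jump at $l/B$ of the density of the projection of $\mu_2-\mu_0$ to the first axis. These variables are real, centred and in $L^{\bar p}$. Let $\Delta^{(v)}$ be the corresponding copies for the subtrees. Since $D=2$,
$$(A_{k+2}-A_k)(\lambda)=\sum_{|v|=k}a_v\,e_v(\lambda,0,\dots,0)\sum_{l=0}^B\Delta_l^{(v)}e^{-2\pi il\lambda b^{-k-2}}.$$
Consequently
$$c_k:=\frac1B\sum_{j=0}^{B-1}\theta_k(j)e^{2\pi ij/B}=\frac12\sum_{|v|=k}a_v\big(z_v\Delta_1^{(v)}+z_v'\Delta_{B-1}^{(v)}\big),$$
where $z_v,z_v'$ are $\mathcal F_k$-measurable and of modulus one.

The points $1/B$ and $(B-1)/B$ are interior to different intervals of generation one. So $\Delta_1$ and $\Delta_{B-1}$ are independent and identically distributed. They are symmetric, as one sees by exchanging the two adjacent slabs of width $1/B$. They are not a.s. zero, because $W$ is non-constant. Jensen's and Khinchin's inequalities therefore give
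$$\mathbb E[|c_k|\,|\,\mathcal F_k]\ge c\Big(\sum_{|v|=k} a_v^2\Big)^{1/2}.$$

On the other hand, $|c_k|\le B^{-1}\sum_j(I_k-\theta_k(j))$, and each $\theta_k(j)$ is centred given $\mathcal F_k$. This proves the first of the bounds
$$\mathbb E[I_k|\mathcal F_k]\ge c\Big(\sum_{|v|=k}a_v^2\Big)^{1/2},\qquad\mathbb E[|I_k|^r|\mathcal F_k]\le C\sum_{|v|=k}a_v^r.\tag{15}$$
The second is the scalar case of Lemma 3.

Split (14) into the drift $\sum\mathbb E[I_k|\mathcal F_k]$ and a martingale. By Chow's theorem [HH, Theorem 2.17], a martingale converges a.s. on the event where the conditional $r$-th moments of its increments are summable.

*Phases (G) and (C).* We have $\sum_k k^{-4/3}Z_k<\infty$. By Chow's theorem and Kronecker's lemma, the martingale is $o(n^{2/3})$. Since $Z_k\ge U_k(0)$, Lemma 8(1) and (15) show that on survival the drift is eventually at least a positive random multiple of $n\sqrt{\rho_n}=n^\gamma$.

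*Phase (F).* By (3) and $\inf V>-\infty$, the sum $\sum_va_v^r$ over the whole tree is a.s. finite. So the martingale is bounded.

Fix $\delta>0$. By (B3), with probability tending to one given survival, at least half of the even $k<n$ satisfy $\max_{|v|=k}a_v\ge n^{-3/(2p)-\delta}$. Hence, a.s. on survival, the drift is at least $cn^{\gamma-\delta}$ for infinitely many even $n$.

In every phase, (12) now shows that $|A(\lambda_n)|\ge n^{\gamma-2\delta}$ for infinitely many $n$, for each small $\delta>0$. Along these $n$ we have $\lambda_n\to\infty$, because $A$ is locally bounded. Since $\lambda_n<b^n$, the upper limit in Theorem 1 is at least $\gamma$. This completes the proof. ∎
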